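\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Profile-Independent Constraints On The Dark Matter Annihilation Cross Section From Stellar Streams And Fermi's Unidentified Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on dark matter annihilation from unidentified gamma-ray sources have relied on simulations to specify both the number of nearby subhalos and their density profiles. In this paper, we show that a single encounter between a subhalo and a stellar stream can replace both inputs. We prove a sharp lower bound on the annihilation luminosity of any spherical subhalo in terms of the velocity kicks that it imparts. We then derive a closed-form limit on the cross section that has at least its nominal coverage for every subhalo abundance, mass function, and mixture of spherical profiles, provided that the population is spatially smooth. If the spur of the GD-1 stream was produced by a subhalo with the kicks of the published fiducial model, we find $\sigma v<1.1\times10^{-26}$ cm$^3$/s (95\% confidence) for a 100 GeV particle annihilating to $b\bar b$, and exclude thermal relics between 10 and $\sim$170 GeV. The most recent simulation-based search reaches $\sim$50 GeV, and does so only if none of its candidates is a subhalo. Adopting the density profile of the fiducial model strengthens our limits by a further factor of 7. The inequalities are general, but these numerical improvements are conditional on the origin and parameters of the GD-1 encounter, which have not been established.
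\end{abstract}

\maketitle

\section{Introduction}

Cold dark matter is expected to populate the halo of the Milky Way with many subhalos too small to have formed stars. If the dark matter annihilates, the brightest of these objects would be cataloged by the Fermi Gamma-Ray Space Telescope as steady sources with no counterpart at other wavelengths. Berlin and Hooper~\cite{BH} compared the bright, high-latitude sources of this kind with a population modeled on the Aquarius simulation, and excluded $\sigma v=3\times10^{-26}$ cm$^3$/s to $b\bar b$ for masses below 100 GeV. They identified the abundance and the tidal stripping of subhalos as uncertainties that they could not include in their limits.

These uncertainties have proven to be important. Later studies, using more data but other subhalo models, generally obtained weaker constraints~\cite{Bertoni,Schoonenberg,HW,Calore,CB1,CB2,Amerio}, and the effect of baryons on the population remains under study~\cite{PB}. The most recent search, by Valenciano {\it et al.}~\cite{Val}, uses the 14-year Fermi catalog. In its conservative scenario, the limit lies a factor of 2--3 above the thermal relic value, $2.2\times10^{-26}$ cm$^3$/s, at the lowest masses. If no candidate is a subhalo (the ``sensitivity reach''), thermal relics annihilating to $b\bar b$ are excluded below $\sim$50 GeV. Each of these analyses takes the number and the structure of subhalos from simulations or from models calibrated to them.

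Subhalos can also be found through their gravity. Bonaca {\it et al.}~\cite{B19,B20} showed that a gap and a spur in the GD-1 stellar stream can be explained by the passage of a massive and very compact object. Mirabal and Bonaca~\cite{MB} looked for this perturber among Fermi's unidentified sources. Other authors have searched for annihilation within streams themselves~\cite{FS}, or have derived limits from one proposed nearby subhalo~\cite{Near1,Near2}.

In this paper, we use a stream encounter to calibrate the whole subhalo search, without needing to know where the perturber is today. A subhalo that delivers a strong and localized kick must be luminous, whatever its profile. Furthermore, a stream is a small target, so that one close passage implies many similar objects within $\sim$20 kpc of the Solar System. We turn these two observations into inequalities, Eqs.~\ref{bound} and~\ref{limit}, which we have not found in the earlier literature. Applied to the fiducial GD-1 encounter, they improve on the limits of Refs.~\cite{BH,Val}. We do not obtain a stronger limit in the case that no stream has been perturbed by a compact subhalo. All of our numbers follow from closed-form expressions and published inputs.

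The article is organized as follows. In Sec.~\ref{theory}, we relate the luminosity and abundance of subhalos to their encounters with streams. In Sec.~\ref{sources}, we describe the gamma-ray sample. In Sec.~\ref{constraints}, we derive the limit and evaluate it for GD-1. In Sec.~\ref{discussion}, we compare with previous results and examine our assumptions, and in Sec.~\ref{summary} we conclude.

\section{Dark Matter Subhalos and Stellar Streams}
\label{theory}

\subsection{The luminosity of a perturber}

Consider a spherical subhalo with an arbitrary density profile, $\rho(r)\ge0$. We define its luminosity within a radius $a$ as
\begin{equation}
L(a)=\int_{r<a}\rho^2\,d^3x .
\end{equation}
For self-conjugate particles of mass $m_X$ with a velocity-independent cross section, the flux from this region at a distance $d>a$ satisfies
\begin{equation}
\Phi_\gamma\ge\frac{\sigma v\,N_\gamma}{8\pi m_X^2}\,\frac{L(a)}{d^2},
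\label{flux}
\end{equation}
where $N_\gamma$ is the number of photons per annihilation between 1 and 100 GeV. The inequality holds because the mean inverse square distance to a shell of radius $r$ is $(2dr)^{-1}\ln[(d+r)/(d-r)]\ge d^{-2}$.

If the subhalo passes a stream with relative speed $w$, a star at a distance $R$ from its path receives, in the impulse approximation, a kick
\begin{equation}
\Delta v(R)=\frac{2G\,M_p(R)}{wR}.
\label{kick}
\end{equation}
Here $M_p(R)=\int\rho\,W_R\,d^3x$ is the mass inside a cylinder of radius $R$, and $W_R$ is the fraction of a shell that lies inside this cylinder:
\begin{equation}
W_R(r)=\begin{cases}1,& r\le R,\\ 1-\sqrt{1-R^2/r^2},& r>R.\end{cases}
\end{equation}

Our first result is the following. For any $a>R$, let $s=R/a$, $q=1-\sqrt{1-s^2}$, and $R'=R/\sqrt q$. Then every spherical subhalo obeys
\begin{equation}
L(a)\ge\frac{3\,\big[M_p(R)-q\,M_p(R')\big]_+^2}{8\pi R^3\,(1-s)},
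\label{bound}
\end{equation}
where $[x]_+=\max(x,0)$, and the constant cannot be improved.

To prove this, define $K=W_R-qW_{R'}$, so that $M_p(R)-qM_p(R')=\int\rho K\,d^3x$. Since $q\le s^2$, we have $a\le R'$. For $r\le R'$, the function $K=W_R-q$ is non-increasing and vanishes at $r=a$. For $r>R'$, we have $K=R^2(W_R/R^2-W_{R'}/R'^2)$. This is negative, because
\begin{equation}
\frac{W_R(r)}{R^2}=\frac{1}{r\,\big(r+\sqrt{r^2-R^2}\big)}
\end{equation}
increases with $R$ for $R<r$. Thus $K>0$ inside $a$ and $K\le0$ outside. Using $\rho\ge0$ and the Cauchy--Schwarz inequality,
\begin{equation}
\int\rho K\,d^3x\le\int_{r<a}\rho K\,d^3x\le\bigg[L(a)\int_{r<a}K^2d^3x\bigg]^{1/2}.
\label{cs}
\end{equation}

For $R<r<a$, substitute $r=R\cosh u$ and $a=R\cosh U$. Then $\tanh U=1-q$ and $K=s\sinh(U-u)/\cosh u$, which gives
\begin{equation}
\int_{r<a}K^2d^3x=4\pi R^3\bigg[\frac{1-s^2}{3}+s^2I(U)\bigg],
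\end{equation}
with $I(U)=\int_0^U\sinh^2(U-u)\sinh u\,du$. This function solves $I''-I=\sinh^2U$ with $I(0)=I'(0)=0$, so $I=(\cosh U-1)^2/3$. It follows that $s^2I=(1-s)^2/3$ and
\begin{equation}
\int_{r<a}K^2d^3x=\frac{8\pi}{3}R^3(1-s).
\end{equation}
Together with Eq.~\ref{cs}, this proves Eq.~\ref{bound}. Equality holds for $\rho\propto[K]_+$, which is a bounded, non-increasing profile of finite mass.

The subtraction in Eq.~\ref{bound} is similar to that used for aperture masses in gravitational lensing~\cite{Fahlman}. Here it prevents a diffuse envelope from accounting for the kick, and so forces the emission to be compact. Minimal luminosities have previously been sought for dwarf galaxies, using stellar kinematics~\cite{UV}.

From this point on we take $a=2R$, for which $q=1-\sqrt3/2$ and $R'=(1+\sqrt3)R$. Eq.~\ref{bound} then becomes $L(2R)\ge\Lambda$, where
\begin{align}
\Lambda&=\frac{3}{4\pi R^3}\big[M_p(R)-qM_p(R')\big]_+^2\nonumber\\
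&=\frac{3w^2}{16\pi G^2R}\bigg[\Delta v(R)-\frac{\Delta v(R')}{1+\sqrt3}\bigg]_+^2 .
\label{Lambda}
\end{align}
If it is known only that $\Delta v(R')\le\Delta v(R)$, as when $R$ is the location of the largest kick, one still has
\begin{equation}
L(2R)\ge\frac{9(2-\sqrt3)}{32\pi}\,\frac{w^2\,\Delta v(R)^2}{G^2R}.
\label{peak}
\end{equation}
Neither expression involves the total mass, concentration, inner slope, or tidal radius.

\subsection{The subhalo population}

We make two assumptions about the population.

{\it (A1)} Subhalos form a Poisson process. Each has a type, $t$, which specifies a spherical density profile that is unchanged over the period considered. The distribution of types is arbitrary.

{\it (A2)} For each type, there is a number density $n_t$, of arbitrary magnitude, with two properties. First, the expected number of passages within an impact parameter $p$ of the monitored streams is at most
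\begin{equation}
2p\,\bar w\,\mathcal{E}\,n_t ,
\label{rate}
\end{equation}
where $\mathcal E$ is the length of these streams integrated over time. Second, the present number density is at least $\eta n_t$ at all points with Galactocentric radius greater than $r_{\rm in}$ and distance from the Sun less than $D_{\rm max}$.

Eq.~\ref{rate} is the usual encounter rate~\cite{Erkal}, with $n_t$ the mean density along the streams and $\bar w$ an upper bound on the mean relative speed transverse to them. We adopt $\bar w=250$ km/s (255.7 kpc/Gyr), corresponding to a Maxwellian distribution with a one-dimensional dispersion of 200 km/s. GD-1 orbits between 13.8 and 21.5 kpc~\cite{B20}. We take $r_{\rm in}=14$ kpc, thereby allowing the disk to have destroyed every subhalo interior to this orbit. As a baseline, we set $\eta=1$ and $D_{\rm max}=30$ kpc.

We will need the volume of the region with $|b|>30^\circ$ and $d_1<d<D$ that lies outside $r_{\rm in}$. It satisfies
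\begin{equation}
V\ge\frac{2\pi}{3}\big(D^3-d_1^3-r_{\rm in}^3\big).
\label{vol}
\end{equation}
The latitude cut retains half of the sky, so it suffices to show that at most half of the inner sphere lies at $|b|>30^\circ$. Let $R_\odot<r_{\rm in}$ be the solar radius and $y=R_\odot\cos b\cos l$. The distances to the surface of the sphere in two opposite directions are $S\pm y$, where $S^2=r_{\rm in}^2-R_\odot^2+y^2$. The sum of their cubes, $2S^3+6Sy^2$, does not increase with $|b|$ at fixed $l$. The high-latitude half of the sky therefore contains no more of the sphere than the low-latitude half.

\subsection{The GD-1 encounter}

The fiducial model of Ref.~\cite{B19} is a Hernquist sphere with mass $M=5\times10^6M_\odot$ and scale radius $r_s=10$ pc, which passed the stream 495 Myr ago at $p=15$ pc. We use this model to supply the kicks at two distances, $R=15$ pc and $R'=41$ pc. For $x=R/r_s>1$, its projected mass is~\cite{Hernquist}
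\begin{equation}
\frac{M_p}{M}=\frac{x^2}{x^2-1}\bigg[1-\frac{\arccos(1/x)}{\sqrt{x^2-1}}\bigg],
\end{equation}
which equals 0.446 at $R$ and 0.709 at $R'$. Any spherical object on the same trajectory that gives the same two kicks must therefore have
\begin{equation}
L(30\,{\rm pc})\ge\Lambda=2.18\times10^{17}\,M_\odot^2\,{\rm kpc}^{-3}.
\label{gd1}
\end{equation}
For the Hernquist profile itself, $L(a)=M^2[1-(1+a/r_s)^{-5}]/(5\pi r_s^3)$, which is larger by a factor of 7.3.

GD-1 is about 10 kpc long, and Ref.~\cite{B19} found no acceptable encounter older than 2 Gyr. The product of these numbers overstates the exposure of GD-1, which was shorter in the past. We nevertheless double it to allow for other streams that might have been used instead, and adopt $\mathcal E=40$ kpc Gyr.

\section{Fermi's Bright Unidentified Sources}
\label{sources}

We use the sample of Ref.~\cite{BH} without modification. It consists of the non-variable, unidentified sources of the second Fermi catalog with $|b|>30^\circ$ and a 1--100 GeV flux above $\Phi_0=10^{-9}$ cm$^{-2}$ s$^{-1}$. A source is a candidate for a given mass and channel if it passes a spectral test designed to accept 90\% of true subhalos. The five sources that pass for any model are listed in Table~\ref{tab1}. We denote by $k$ the number of candidates for the model under consideration. For each of the six channels studied in Ref.~\cite{BH}, $k\le4$ at every mass.

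\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Source (2FGL) & $\Phi_\gamma/\Phi_0$ & $m_X$ for $b\bar b$ (GeV)\\
\hline
J2112.5$-$3042 & 3.39 & 28--57\\
J1226.0+2953 & 1.66 & 27--66\\
J1511.8$-$0513 & 1.23 & 34--270\\
J1630.3+3732 & 1.23 & 25--93\\
J2212.6+0702 & 1.01 & 10--24\\
\hline
\end{tabular}
\caption{The bright, high-latitude subhalo candidates, and the masses that fit their spectra, as reported in Table I of Ref.~\cite{BH}.}
\label{tab1}
\end{table}

The cuts defining this sample were fixed years before the spur was discovered, and so cannot have been tuned to the present argument. We take no credit for later identifications of these sources, which could only reduce $k$. Our assumption about the catalog is the following.

{\it (A3)} A subhalo at $|b|>30^\circ$ that produces a flux above $\Phi_0$ within an angle $\theta_0$ of its center becomes a candidate with probability at least $\epsilon$, independently of other subhalos.

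We take $\theta_0=0.3^\circ$, well inside the point spread function at 1 GeV. We take $\epsilon=0.85$, which leaves room for losses from the variability cut and from chance associations. No assumption is made about astrophysical sources in the sample.

For the $b\bar b$ photon yield, we use the approximate fit $dN_\gamma/dx=x^{-3/2}e^{-10.7x}$, with $x=E_\gamma/m_X$~\cite{FMW}. The number of photons above $x$ is then
\begin{equation}
\frac{2e^{-10.7x}}{\sqrt x}-2\sqrt{10.7\pi}\;{\rm erfc}\big(\sqrt{10.7x}\big).
\end{equation}
We restrict our numerical results to $m_X\le300$ GeV, to avoid extrapolating this fit to very small $x$.

\section{Dark Matter Constraints}
\label{constraints}

\subsection{The general limit}

Suppose that a subhalo has passed a monitored stream with impact parameter $p$, and that $L(2R)\ge\Lambda$ for some $R$. For a confidence level $1-\alpha$, define the distance $D_k$ by
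\begin{equation}
D_k^3=r_{\rm in}^3+\bigg(\frac{2R}{\theta_0}\bigg)^3+\frac{3\,(k+1)\,p\,\bar w\,\mathcal E}{\pi\,\alpha\,\epsilon\,\eta}.
\label{Dk}
\end{equation}
If $D_k\le D_{\rm max}$, we report the limit
\begin{equation}
\sigma v\le\frac{8\pi m_X^2\,\Phi_0}{N_\gamma\,J_k},\qquad J_k\equiv\frac{\Lambda}{D_k^2}.
\label{limit}
\end{equation}
Our second result is that, under (A1)--(A3), the probability that {\it any} encounter leads to a limit excluding the true cross section is less than $\alpha$. This holds for every abundance and every distribution of types. In particular, the encounter and the radius $R$ may be chosen after inspecting the data.

To prove this, fix the true cross section. Call a subhalo {\it $j$-excluding} if it has had an encounter for which Eq.~\ref{limit}, evaluated with $k=j$ and some valid pair $(R,\Lambda)$, applies and is violated. Since $D_j$ increases with $j$, a $j$-excluding subhalo is also $i$-excluding for all $i\le j$.

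Let $\mu_t\,dt$ be the expected number of candidates that are subhalos with types in $dt$. The total number of such candidates, $N$, is Poisson distributed with mean $\mu=\int\mu_t\,dt$. Astrophysical sources can only add to the sample, so $k\ge N$.

We first bound the expected number, $\nu_j$, of $j$-excluding subhalos. Suppose that an encounter with parameters $(p,R,\Lambda)$ makes a subhalo of type $t$ $j$-excluding. By Eq.~\ref{flux} and the violation of Eq.~\ref{limit}, every subhalo of this type at a distance $2R/\theta_0<d<D_j$ produces a flux above $\Phi_0$ within $\theta_0$.\footnote{We do not distinguish $\theta_0$ from $\sin\theta_0$.} Using (A2), (A3), and Eqs.~\ref{vol} and~\ref{Dk}, we obtain
\begin{align}
\mu_t&\ge\epsilon\,\eta\,n_t\,\frac{2\pi}{3}\bigg[D_j^3-\bigg(\frac{2R}{\theta_0}\bigg)^3-r_{\rm in}^3\bigg]\nonumber\\
&=\frac{j+1}{\alpha}\;2p\,\bar w\,\mathcal E\,n_t .
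\end{align}
All such encounters of type $t$ thus have
\begin{equation}
p\le\frac{\alpha\,\mu_t}{2\,(j+1)\,\bar w\,\mathcal E\,n_t}.
\end{equation}
By Eq.~\ref{rate}, the expected number of passages this close is at most $\alpha\mu_t/(j+1)$. The unknown density has canceled. Integrating over types,
\begin{equation}
\nu_j\le\frac{\alpha\,\mu}{j+1}.
\label{nu}
\end{equation}

A false exclusion requires a $k$-excluding subhalo, and hence an $N$-excluding one. Its probability, $P_{\rm false}$, is at most the expected number of $N$-excluding subhalos. A perturber can itself be a gamma-ray candidate, so encounters and counts are not independent. We account for this with the Mecke formula (Theorem 4.1 of Ref.~\cite{LP}), which states that for a Poisson process $\Pi$ with intensity $\lambda$ and any $f\ge0$,
\begin{equation}
\bigg\langle\sum_{z\in\Pi}f(z,\Pi)\bigg\rangle=\int\big\langle f(z,\Pi+\delta_z)\big\rangle\,\lambda(dz).
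\end{equation}
Here $z$ specifies the type and orbit of a subhalo and whether it is a candidate. We take $f=1$ if $z$ is $N(\Pi)$-excluding, and $f=0$ otherwise. Adding a point cannot decrease $N$, so $f(z,\Pi+\delta_z)\le f(z,\Pi)$, and the right-hand side is at most $\langle\nu_N\rangle$. With Eq.~\ref{nu}, we conclude that
\begin{equation}
P_{\rm false}\le\sum_{j=0}^\infty\frac{e^{-\mu}\mu^j}{j!}\,\frac{\alpha\mu}{j+1}=\alpha\,(1-e^{-\mu})<\alpha ,
\end{equation}
which completes the proof.

Because this bound holds for each population separately, it also holds after averaging over any halo-to-halo variation consistent with (A1)--(A3). If the adopted $p$ and $\Lambda$ are upper and lower bounds that are jointly correct with probability $1-\beta$, the confidence level is at least $1-\alpha-\beta$.

\subsection{Limits from GD-1}

For $\alpha=0.05$ and the baseline parameters, Eq.~\ref{Dk} gives
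\begin{equation}
D_k^3=\big[2932+3447\,(k+1)\big]\ {\rm kpc}^3 .
\end{equation}
We combine this with Eq.~\ref{gd1}, using $1\,M_\odot^2\,{\rm kpc}^{-5}=4.45\times10^6$ GeV$^2$ cm$^{-5}$. Since $k\le4$, we have $J_k\ge1.3\times10^{21}$ GeV$^2$ cm$^{-5}$, and therefore
\begin{equation}
\sigma v\le1.9\times10^{-26}\,\frac{{\rm cm}^3}{\rm s}\,\bigg(\frac{m_X}{100\,{\rm GeV}}\bigg)^2\bigg(\frac{10}{N_\gamma}\bigg)
\end{equation}
for every mass and channel examined in Ref.~\cite{BH}.

In Table~\ref{tab2}, we give the limits for $b\bar b$, using the value of $k$ appropriate to each mass. For an arbitrary spherical profile, the thermal relic cross section is excluded from 10 GeV to approximately 170 GeV. If the perturber has the Hernquist profile used in the stream model, the limit is well below the thermal value throughout the table.

\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
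\hline
$m_X$ (GeV) & $k$ & $D_k$ (kpc) & $J_k$ ($10^{21}$ GeV$^2$ cm$^{-5}$) & $N_\gamma$ & $\sigma v$, any profile (cm$^3$/s) & $\sigma v$, Hernquist (cm$^3$/s)\\
\hline
10 & 1 & 21.4 & 2.11 & 0.505 & $2.4\times10^{-27}$ & $3.2\times10^{-28}$\\
30 & 3 & 25.6 & 1.48 & 3.05 & $5.0\times10^{-27}$ & $6.9\times10^{-28}$\\
50 & 4 & 27.2 & 1.31 & 5.47 & $8.8\times10^{-27}$ & $1.2\times10^{-27}$\\
70 & 2 & 23.7 & 1.73 & 7.63 & $9.3\times10^{-27}$ & $1.3\times10^{-27}$\\
100 & 1 & 21.4 & 2.11 & 10.5 & $1.1\times10^{-26}$ & $1.6\times10^{-27}$\\
170 & 1 & 21.4 & 2.11 & 16.1 & $2.1\times10^{-26}$ & $2.9\times10^{-27}$\\
300 & 0 & 18.5 & 2.82 & 24.3 & $3.3\times10^{-26}$ & $4.5\times10^{-27}$\\
\hline
\end{tabular}
\caption{The 95\% confidence level upper limits for annihilation to $b\bar b$, conditional on the fiducial GD-1 encounter having been with a dark matter subhalo. The values of $J_k$ are those of the profile-independent bound. In the last column, $\Lambda$ is replaced by the luminosity of the Hernquist model within 30 pc.}
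\label{tab2}
\end{table*}

\section{Discussion}
\label{discussion}

At 100 GeV, the profile-independent limit in Table~\ref{tab2} is a factor of 2.7 below that of Ref.~\cite{BH}, from the same gamma-ray sample. At 10 GeV, it is more than an order of magnitude below the low-mass limit obtained in the conservative scenario of Ref.~\cite{Val}. At 50 GeV, it is a factor of 2.5 below the sensitivity reach of that study, even though we retain four candidates and that scenario retains none. For the Hernquist profile, which is closer to the cusped profiles assumed in previous searches, this last factor becomes 18.

These limits are also competitive with those from other targets. A recent analysis of dwarf galaxies excludes thermal relics below about 70 GeV~\cite{Raman}. The strongest dwarf limits considered in Ref.~\cite{Val} are about a factor of 2 below its sensitivity reach, and thus similar to our profile-independent result. Limits that assume a particular nearby subhalo~\cite{Near1,Near2} rest on a different premise, and we do not claim to improve on them.

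The most important uncertainty is the origin of the spur. The inferred perturber is denser than typical cold dark matter subhalos, at the 2--3$\sigma$ level~\cite{B19}, and this is why our limits are stronger than those based on simulations. The velocity dispersion of GD-1 also favors unusually compact subhalos~\cite{Nibauer}. The perturber could, however, be an undiscovered star cluster~\cite{B20}, and spurs can form without any compact perturber~\cite{deBoer,Segovia,Guillaume}. In those cases Table~\ref{tab2} does not constrain dark matter. What we exclude is the combination of a larger cross section with a subhalo origin for the fiducial encounter. A detection of annihilation above these limits would thus be evidence against that origin.

The parameters of the encounter are also uncertain. Ref.~\cite{B19} provides an allowed region rather than a posterior distribution, with $10^{5.5}\lesssim M/M_\odot\lesssim10^8$, $r_s\lesssim20$ pc, and $p\lesssim50$ pc. Larger masses allow larger sizes and impact parameters. This region was obtained with Hernquist models, and the confidence level in Table~\ref{tab2} does not include its width. At fixed geometry, our limit scales as $M^{-2}$. In Table~\ref{tab3}, we give the smallest masses for which two benchmarks are met. These thresholds lie within the allowed mass range, so we have not shown an improvement for every acceptable model. A measurement of the kicks themselves could be used directly in Eq.~\ref{Lambda}.

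\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$r_s$ (pc) & $p=R$ (pc) & $D_1$ (kpc) & $M_A/M_\odot$ & $M_B/M_\odot$\\
\hline
5 & 7.5 & 18.4 & $3.5\times10^5$ & $1.1\times10^6$\\
10 & 15 & 21.4 & $1.2\times10^6$ & $3.6\times10^6$\\
20 & 50 & 32.0 & $7.7\times10^6$ & $2.4\times10^7$\\
\hline
\end{tabular}
\caption{Dependence of the profile-independent $b\bar b$ limit on the model supplying the kicks. Above $M_A$, the limit at 10 GeV is below twice the thermal value, the most favorable level quoted for the conservative scenario of Ref.~\cite{Val}. Above $M_B$, a 100 GeV thermal relic is excluded. The last row requires $D_{\rm max}\ge32$ kpc.}
\label{tab3}
\end{table}

The dependence on the remaining parameters is milder. The exposure, speed, efficiency, and density ratio enter only through the combination $\bar w\mathcal E/(\epsilon\eta)$, and the limit grows no faster than its $2/3$ power. Increasing this combination fivefold, to allow for many more streams or a declining density, weakens the 100 GeV limit to $2.8\times10^{-26}$ cm$^3$/s (with $D_1=33.4$ kpc). Using only one kick, through Eq.~\ref{peak}, weakens the limits by a factor of 1.5. Errors in the photon yield rescale them as $1/N_\gamma$.

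Lastly, two of our structural assumptions cannot simply be dropped. Stretching a subhalo along its direction of motion leaves the kicks unchanged while reducing its luminosity by the stretch factor, so some restriction on shape is necessary. Smoothness could fail if the perturber belongs to a coherent group, such as the debris of the Sagittarius dwarf~\cite{B20}, in which case $\eta$ could be small. Tidal evolution since the encounter is less of a concern, as the mean density of the fiducial perturber within 15 pc is about $10^4$ times that of the Galaxy within the orbit of GD-1.

\section{Summary And Conclusions}
\label{summary}

Gamma-ray searches for subhalos have depended on simulations for the number and luminosity of their targets. In this paper, we have shown that both can be bounded using an encounter with a stellar stream. The kicks imparted by a spherical subhalo set a sharp lower bound on its central luminosity (Eq.~\ref{bound}). For a spatially smooth population, one close passage then gives a limit on the annihilation cross section (Eq.~\ref{limit}) whose coverage does not depend on the abundance, masses, or profiles of subhalos, or on astrophysical contamination of the sample.

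If the fiducial model of the GD-1 spur describes an encounter with a dark matter subhalo, thermal relics annihilating to $b\bar b$ are excluded between 10 and $\sim$170 GeV, compared with $\sim$50 GeV for the sensitivity reach of the latest simulation-based search. This conclusion is conditional on that interpretation. The method itself applies to any stream, and will convert any secure measurement of a sufficiently compact subhalo encounter into a constraint on dark matter annihilation.

\end{document}
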